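\documentclass[aos]{imsart}

\RequirePackage{amsthm,amsmath,amsfonts,amssymb}
\RequirePackage[numbers]{natbib}
\usepackage{hyperref}

\startlocaldefs
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{A short proof of posterior consistency \\ for diffusions observed at low frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Posterior consistency for diffusions}

\begin{abstract}
A reflected diffusion with generator $\nabla\cdot(f\nabla)$ in a smooth bounded convex subset of $\R^d$ is recorded at times $0,D,\dots,ND$, with $D>0$ fixed. Nickl (2024) proved that Gaussian process priors lead to consistent inference on the diffusivity $f$ and on the transition operators $P_{t,f}$. We give a short, self-contained proof. Its analytic part is one two-sided inequality: the distance between $P_{t,f}$ and $P_{t,g}$ is equivalent to the distance between $f$ and $g$ in the dual of $H^1$. Its statistical part consists of two moment bounds for likelihood ratios and a tiling of the parameter space by boxes. The argument needs no hypothesis of `hot spots' type. For $f\in H^s$ it gives the improved rates $N^{-s/(2s+2+d)}$ for $f$ in $L^2$, and $N^{-(s+1)/(2s+2+d)}$ for every $P_{t,f}$ in Hilbert--Schmidt norm.
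\end{abstract}
\end{frontmatter}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\cO\subset\R^d$, $d\ge1$, be a bounded convex domain with smooth boundary. A particle that moves through $\cO$ with a positive diffusivity $f\in C^2(\bar\cO)$, and cannot leave it, is modelled by the stochastic differential equation
\begin{equation}\label{sde}
dX_t=\nabla f(X_t)\,dt+\sqrt{2f(X_t)}\,dW_t+\nu(X_t)\,dL_t,\qquad X_0\sim \mathrm{Unif}(\cO).
\end{equation}
Here $W_t$ is a Brownian motion, $\nu$ is the inward normal and $L_t$ is the boundary local time \cite{T79}. Write $\mathbb P_f$ for the law of the process, $P_{t,f}$ for its transition operators and $p_{t,f}$ for their densities. The task is to recover $f$ from the sample $X^{(N)}=(X_0,X_D,\dots,X_{ND})$ when $N\to\infty$ and the lag $D$ stays fixed.

For $d=1$ this problem was solved by Gobet, Hoffmann and Rei\ss\ \cite{GHR04}, and in a Bayesian framework by Nickl and S\"ohl \cite{NS17}. In general dimension the main result is the following theorem of Nickl \cite[Theorem 10, with Theorems 2 and 9]{N24}. The prior and the compact set $\cO_{00}\subset\cO$ are described in Section~\ref{sec:prior}, and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm on $L^2=L^2(\cO)$.

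\begin{theorem}[Nickl]\label{thm:nickl}
Let $s>\max(2+d/2,2d-1)$, and let $f_0\in H^s(\cO)$ satisfy $\inf f_0>1/4$ and $f_0=1/2$ outside $\cO_{00}$. There is a sequence $\eta_N=O((\log N)^{-\gamma})$, $\gamma>0$, such that for each $t>0$ the posterior probability of
$$\|f-f_0\|_{L^2}<\eta_N,\quad \|P_{t,f}-P_{t,f_0}\|_{HS}<\eta_N,\quad \|P_{D,f}-P_{D,f_0}\|_{L^2\to L^2}<MN^{-\frac{s+1}{2s+2+d}}$$
tends to one in $\mathbb P_{f_0}$-probability, for $M$ large enough. If the first non-constant eigenspace of the generator satisfies the `hot spots' type condition (10) of \cite{N24}, one can take $\eta_N=O(N^{-(s-1)/(2s+2+d)})$. The estimators of $f_0$ and $P_{t,f_0}$ given by the posterior mean are consistent.
\end{theorem}

The proof in \cite{N24} uses Sobolev spaces adapted to each generator, Gaussian heat kernel bounds, and three separate estimates for the map $f\mapsto P_{D,f}$: a forward bound, a logarithmic inverse bound from operator Lipschitz calculus, and a conditional Lipschitz inverse bound from a transport equation. Tests are then built from an auxiliary estimator of $P_{D,f}$ and a Bernstein inequality for Markov chains. The prior is handled by small ball asymptotics and the Gaussian correlation and isoperimetric inequalities. Alberti, Barnes, Jambhale and Nickl \cite{ABJN25} replaced the inverse bound, kept the other steps, and obtained the rate $N^{-(s-1)/(2s+2+d)}$ for $f$ in $L^1$ without the hot spots condition. Numerical methods for the model are developed in \cite{GW25}. A related deterministic problem, in which a single solution of the heat equation is observed at one time, is treated in \cite{LL26}.

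We prove Theorem~\ref{thm:nickl} without these tools, starting from textbook elliptic theory. The three estimates are replaced by one norm equivalence (Theorem~\ref{thm:stab}). After that, the posterior is bounded directly from Bayes' formula. The outcome, Theorem~\ref{thm:main}, has weaker hypotheses and faster rates than Theorem~\ref{thm:nickl}.

The reason for the norm equivalence is as follows. Put $h=f-g$. The difference $P_{t,f}-P_{t,g}$ controls $\nabla\cdot(h\nabla u)$ whenever $u$ is a finite combination of eigenfunctions of $P_{t,g}$. On the support of $h$ such combinations approximate each coordinate function $x_i$, and $\nabla\cdot(h\nabla x_i)=\partial_ih$. Thus the whole gradient of $h$ is controlled, and no transport equation has to be solved.

Several ingredients have precedents. The identity (\ref{entries}) below is the pseudo-linearisation identity of \cite{N24}, written entry by entry. The approximation of a cut-off coordinate function by eigenfunctions comes from \cite{ABJN25}, where one coordinate is used to show that finitely many eigenfunctions have no common critical point. That $d$ independent gradients determine a coefficient stably is a familiar principle in hybrid inverse problems \cite{AC18}. Our lower bound for the heat kernel is the argument of Nash \cite{Nash58,FS86}, which is very short on a bounded domain. Fractional moments were used in place of tests by Walker \cite{W04} and, for Markov chains with two-sided bounds on the transition densities, by Xing \cite[Section 3.2]{X08}; see \cite{B82,GV07} for the corresponding tests. Counting boxes by their prior mass is the easy half of the link between small balls and entropy \cite{KL93}. We prove everything that we need from these sources.

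\section{Main results}

As in \cite{N24} we normalise the volume of $\cO$ to one. Function spaces are over $\cO$ unless stated otherwise, $\langle\cdot,\cdot\rangle$ is the inner product of $L^2$, and $\lesssim$, $\simeq$ denote one- and two-sided inequalities up to constants. We set
$$\cF_U=\{f\in C^2(\bar\cO): f\ge1/U,\ \|f\|_{C^2}\le U\},\qquad \|h\|_*=\sup_{\|w\|_{H^1}\le1}\langle h,w\rangle ,$$
and we fix a compact set $\cO_0\subset\cO$.

\subsection{Two-sided stability of $f\mapsto P_{t,f}$}

\begin{theorem}\label{thm:stab}
Let $t,U>0$. There is $C=C(t,U,\cO,\cO_0)$ such that all $f,g\in\cF_U$ with $f=g$ outside $\cO_0$ satisfy
\begin{equation}\label{stab}
C^{-1}\|f-g\|_*\le\|P_{t,f}-P_{t,g}\|_{L^2\to L^2}\le\|P_{t,f}-P_{t,g}\|_{HS}\le C\|f-g\|_*.
\end{equation}
\end{theorem}

\begin{remark}[Injectivity and the backward heat operator]\normalfont
Together with the interpolation inequality (\ref{interp}) for $r=2$, the theorem gives
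$$\|f-g\|_{L^2}\lesssim\|P_{D,f}-P_{D,g}\|_{L^2\to L^2}^{2/3},\qquad \|P_{t,f}-P_{t,g}\|_{HS}\lesssim\|P_{D,f}-P_{D,g}\|_{L^2\to L^2}$$
for any fixed $t,D>0$. These bounds imply Theorems 1, 5 and 7 of \cite{N24}.
\end{remark}

\subsection{The prior and the posterior}\label{sec:prior}

We use the prior (17) of \cite{N24}. Let $e_0=1,e_1,e_2,\dots$ be orthonormal eigenfunctions of the Neumann Laplacian $-\Delta$, ordered by increasing eigenvalue. For $k\ge1$ let $a_k$ be the square root of the $k$-th eigenvalue, and put $a_0=1$. Let $\zeta\in C_c^\infty(\cO)$ vanish outside $\cO_0$ and equal one on a compact set $\cO_{00}\subset\cO_0$. Given $s$, put
\begin{equation}\label{scales}
n=N^{d/(2s+2+d)},\qquad \delta_N=N^{-(s+1)/(2s+2+d)},\qquad\text{so that } n=N\delta_N^2 .
\end{equation}
For an integer $K\simeq n$ and independent standard normal variables $\xi_k$, the prior $\Pi$ is the law of
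\begin{equation}\label{prior}
f_\theta=\frac{1+e^\theta}{4},\qquad \theta=\frac{\zeta}{\sqrt n}\sum_{k=0}^Ka_k^{-s}\xi_ke_k .
\end{equation}
With the likelihood $L(p)=\prod_{i=1}^Np(X_{(i-1)D},X_{iD})$, the posterior is
$$d\Pi(f|X^{(N)})\propto L(p_{D,f})\,d\Pi(f).$$
Its mean $\bar\theta_N=E^\Pi[\theta|X^{(N)}]$ defines the estimator $\bar f_N=f_{\bar\theta_N}$.

\subsection{Posterior consistency and convergence rates}

\begin{theorem}\label{thm:main}
Let $D>0$ and $s>2+d/2$, and let $f_0\in H^s$ satisfy $\inf f_0>1/4$ and $f_0=1/2$ outside $\cO_{00}$. There are constants $M$ and $M_t$, $t>0$, such that the sets
$$\mathcal G_N=\Big\{f:\ \|f-f_0\|_{L^2}\le MN^{-\frac{s}{2s+2+d}},\ \ \|P_{t,f}-P_{t,f_0}\|_{HS}\le M_t\delta_N\text{ for all }t>0\Big\}$$
satisfy, with $\mathbb P_{f_0}$-probability at least $1-3e^{-n}$,
$$\Pi(\mathcal G_N|X^{(N)})\ge1-2e^{-n}\qquad\text{and}\qquad\bar f_N\in\mathcal G_N.$$
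The constants do not depend on $N$, and they depend on $f_0$ only through an upper bound for the $H^s$-norm of $\theta_0=\log(4f_0-1)$.
\end{theorem}

Both rates are $o(N^{-(s-1)/(2s+2+d)})$, and the Hilbert--Schmidt norm dominates the operator norm. Hence Theorem~\ref{thm:main} contains every assertion of Theorem~\ref{thm:nickl}, without the hot spots condition and without the restriction $s>2d-1$. It also contains the $L^1$ contraction result of \cite{ABJN25}. For $d=1$, the exponent $s/(2s+3)$ is the minimax exponent found for the diffusion coefficient in \cite{GHR04}. We do not study minimax lower bounds here.

\section{Proofs}

In Sections \ref{sec:back}--\ref{sec:stab}, constants are uniform over $\cF_U$.

\subsection{Analytical background}\label{sec:back}

For bounded $h$ let $\cE_h(u,v)=\int_\cO h\,\nabla u\cdot\nabla v$. For $f\in\cF_U$ let $A_f=-\nabla\cdot(f\nabla)$, with domain $H^2_\nu=\{u\in H^2:\partial_\nu u=0\text{ on }\partial\cO\}$. Besides the basic properties of Sobolev spaces (embeddings, interpolation, composition with smooth maps, Poincar\'e's inequality), we use the following classical facts.

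\begin{itemize}
\item[(A)] $A_f$ is the self-adjoint operator of the form $\cE_f$ on $H^1$, and it has an orthonormal basis of eigenfunctions. The transition operators of (\ref{sde}) are $P_{t,f}=e^{-tA_f}$. In particular they preserve positivity, fix constants and are contractions on every $L^q$. See \cite{D95,BGL14}.
\item[(B)] If $w\in L^q$, $2\le q<\infty$, then $(1+A_f)^{-1}w\in W^{2,q}$ \cite[Section 2.4.2]{G85}.
\item[(C)] For integers $k\ge0$, the inverses of the Dirichlet Laplacian and of $1+A_1$ map $H^k$ boundedly into $H^{k+2}$ \cite{LM72}. Weyl's law gives $a_k\simeq(k+1)^{1/d}$ \cite[Chapter 8]{TII}.
\end{itemize}

The bound in (B) is uniform over $\cF_U$:
\begin{equation}\label{res}
\|(1+A_f)^{-1}w\|_{W^{2,q}}\lesssim\|w\|_{L^q}.
\end{equation}
Indeed, $v=(1+A_f)^{-1}w$ satisfies $\Delta v=(v-w-\nabla f\cdot\nabla v)/f$, so the case $f=1$ gives $\|v\|_{W^{2,q}}\lesssim\|w\|_{L^q}+\|v\|_{W^{1,q}}$. Now use $\|v\|_{W^{1,q}}\le\epsilon\|v\|_{W^{2,q}}+C_\epsilon\|v\|_{L^q}$, and $\|v\|_{L^q}\le\|w\|_{L^q}$, which follows from (A).

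Next put $|v|_r^2=\sum_ka_k^{2r}\langle v,e_k\rangle^2$, and fix $\chi\in C_c^\infty(\cO)$ equal to one near $\cO_0$. Then
\begin{equation}\label{scale}
|v|_{-1}\simeq\|v\|_*,\qquad \|v\|_{H^r}\lesssim|v|_r,\qquad|\chi v|_r\lesssim\|v\|_{H^r}\qquad(r\ge0).
\end{equation}
The first relation is dual to $|v|_1\simeq\|v\|_{H^1}$. For even integers $r$, the second follows from (C) and the third from integration by parts. Interpolation gives the remaining $r$. By (\ref{scale}) and H\"older's inequality, every $h\in H^r$ vanishing outside $\cO_0$ satisfies
\begin{equation}\label{interp}
\|h\|_{L^2}\lesssim\|h\|_*^{r/(r+1)}\|h\|_{H^r}^{1/(r+1)}.
\end{equation}

Finally, write $W=W^{2,d+2}(\cO)$. Since $W\subset C^1(\bar\cO)$ and $H^1\subset L^{2+4/d}$, the product rule and H\"older's inequality give $\|\nabla u\cdot\nabla\psi\|_{H^1}\lesssim\|u\|_W\|\psi\|_{H^2}$. Therefore
\begin{equation}\label{form}
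|\cE_h(u,\psi)|\lesssim\|h\|_*\|u\|_W\|\psi\|_{H^2}.
\end{equation}

\subsection{Heat kernel estimates and approximation by eigenfunctions}

Let $g\in\cF_U$, let $(u_j,\lambda_j)$ be the eigenpairs of $A_g$, and write $P_t=P_{t,g}$.

\begin{proposition}\label{prop:heat}
For each $t>0$ the operator $P_t$ has a continuous kernel $p_t=p_{t,g}$, and there is $C_t=C(t,U,\cO)$ such that
$$\|P_t\|_{L^2\to W}\le C_t,\qquad\sum_je^{-t\lambda_j}\le C_t,\qquad \sup_x\|p_t(x,\cdot)\|_{W}\le C_t,\qquad C_t^{-1}\le p_t\le C_t.$$
\end{proposition}

\begin{proof}
We have $W^{2,q}\subset L^{q'}$ whenever $q'<\infty$ and $1/q-1/q'\le1/d$. Iterating (\ref{res}), we see that $(1+A_g)^{-m}$ maps $L^2$ boundedly into $W$ for some $m=m(d)$. The operator $(1+A_g)^mP_t$ has norm at most $\sup_{\lambda\ge0}(1+\lambda)^me^{-t\lambda}$ on $L^2$, and the first bound follows. In particular $v\mapsto P_{t/2}v(x)$ is a bounded functional on $L^2$, uniformly in $x$. Its squared norm is $\sum_je^{-t\lambda_j}u_j(x)^2$, and integrating in $x$ gives the second bound. The first bound also gives
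\begin{equation}\label{eig}
\|u_j\|_W\le C_\tau e^{\tau\lambda_j}\qquad\text{for every }\tau>0.
\end{equation}
Hence the series $p_t(x,\cdot)=\sum_je^{-t\lambda_j}u_j(x)u_j$ and its $t$-derivative converge in $W$ and are bounded there, uniformly in $x$ and in $t\ge t_0>0$. This proves the upper bounds. By (A), each $p_t(x,\cdot)$ is a probability density.

For the lower bound fix $x$ and $0<\epsilon<1$. For $r\in[t/4,t/2]$ consider the probability density $\rho=\rho^x_r=\epsilon+(1-\epsilon)p_r(x,\cdot)$, and put $G(r)=\int\log\rho$. Jensen's inequality gives $G\le0\le\int\rho\log\rho$. We use in turn $\partial_r\rho=-A_g\rho$, Poincar\'e's inequality, $\rho\lesssim1$ and Cauchy--Schwarz:
\begin{align*}
G'=\int g|\nabla\log\rho|^2&\gtrsim\int(\log\rho-G)^2\\
&\gtrsim\int\rho\,(\log\rho-G)^2\ge\Big(\int\rho\log\rho-G\Big)^2\ge G^2 .
\end{align*}
So $G'\ge cG^2$, with $c>0$ independent of $x$ and $\epsilon$. If $G(t/2)<0$, then $G<0$ and $(-1/G)'\ge c$ on the whole interval. In all cases, therefore, $G(t/2)\ge-4/(ct)$. By Jensen's inequality again, $\int\rho^x_{t/2}\rho^y_{t/2}\ge e^{-8/(ct)}$. The left side tends to $p_t(x,y)$ as $\epsilon\to0$.
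\end{proof}

\begin{lemma}\label{lem:approx}
Let $\phi\in C_c^\infty(\cO)$ and $\epsilon>0$. There are $\Lambda$ and $B$, depending only on $\phi,\epsilon,U,\cO$, and a function $\tilde\phi=\sum_{\lambda_j\le\Lambda}c_ju_j$, such that $\|\phi-\tilde\phi\|_W\le\epsilon$ and $\sum_j|c_j|\le B$.
\end{lemma}

\begin{proof}
The function $w=(1+A_g)\phi$ has $\|w\|_{C^1}\lesssim1$. Thus $\|w-P_\tau w\|_\infty\lesssim1$. Since $(1-e^{-x})^2\le x$, also $\|w-P_\tau w\|^2_{L^2}\le\tau\cE_g(w,w)\lesssim\tau$. By (\ref{res}),
$$\|\phi-P_\tau\phi\|_W\lesssim\|w-P_\tau w\|_{L^{d+2}}\lesssim\tau^{1/(d+2)}.$$
Fix $\tau$ so small that this bound gives $\|\phi-P_\tau\phi\|_W\le\epsilon/2$. Let $\pi_\Lambda$ be the orthogonal projection onto the span of the $u_j$ with $\lambda_j\le\Lambda$, and put $\tilde\phi=P_\tau\pi_\Lambda\phi$. Then $\|P_\tau\phi-\tilde\phi\|_W\le C_\tau\|\phi-\pi_\Lambda\phi\|_{L^2}\le C_\tau\|w\|_{L^2}/\Lambda\le\epsilon/2$ for large $\Lambda$. Finally $\sum_j|c_j|\le\|\phi\|_{L^2}\sum_je^{-\tau\lambda_j}\le C_\tau\|\phi\|_{L^2}$.
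\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

Put $h=f-g$ and $T=P_{t,f}-P_{t,g}$. Let $(u_j,\lambda_j)$ be the eigenpairs of $A_g$, and $(v_k,\mu_k)$ those of $A_f$. By self-adjointness,
$$\langle Tu_j,v_k\rangle=(e^{-t\mu_k}-e^{-t\lambda_j})\langle u_j,v_k\rangle,\qquad\cE_h(u_j,v_k)=(\mu_k-\lambda_j)\langle u_j,v_k\rangle .$$
Consequently
\begin{equation}\label{entries}
\langle Tu_j,v_k\rangle=-b_{jk}\,\cE_h(u_j,v_k),\qquad b_{jk}=\int_0^te^{-r\lambda_j-(t-r)\mu_k}\,dr\simeq\frac{e^{-t\min(\lambda_j,\mu_k)}}{1+|\lambda_j-\mu_k|}.
\end{equation}
For $u\in W$ let $[u]$ be the norm of the functional $w\mapsto\cE_h(u,(1+A_f)^{-1}w)$ on $L^2$. This is a seminorm in $u$. By Parseval's identity, (\ref{res}) and (\ref{form}),
\begin{equation}\label{semi}
[u]^2=\sum_k\frac{\cE_h(u,v_k)^2}{(1+\mu_k)^2},\qquad[u]\le C_1\|h\|_*\|u\|_W .
\end{equation}

\textbf{i) Upper bound.} If $\lambda_j\le\mu_k$, then $b_{jk}\lesssim e^{-t\lambda_j}(1+\lambda_j)/(1+\mu_k)$. By (\ref{semi}), (\ref{eig}) with $\tau=t/2$, and Proposition~\ref{prop:heat},
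\begin{align*}
\sum_{j,k:\,\lambda_j\le\mu_k}\langle Tu_j,v_k\rangle^2&\lesssim\sum_j(1+\lambda_j)^2e^{-2t\lambda_j}[u_j]^2\\
&\lesssim\|h\|_*^2\sum_j(1+\lambda_j)^2e^{-t\lambda_j}\lesssim\|h\|_*^2 .
\end{align*}
Exchanging $f$ and $g$ gives the same bound for the terms with $\mu_k\le\lambda_j$. The sum over all $j,k$ is $\|T\|_{HS}^2$.

\textbf{ii) Lower bound.} Put $\phi_i=\chi x_i$ for $i=1,\dots,d$. Given $w\in H^1$, solve the Dirichlet problem $\Delta y=w$ and put $\psi_i=\chi\,\partial_iy\in H^2_\nu$. By (C), $\|\psi_i\|_{H^2}\lesssim\|w\|_{H^1}$. On $\cO_0$ we have $\sum_i\nabla\phi_i\cdot\nabla\psi_i=\Delta y=w$, and elsewhere $h=0$. Hence
$$\langle h,w\rangle=\sum_i\cE_h(\phi_i,\psi_i)\le\sum_i[\phi_i]\,\|(1+A_f)\psi_i\|_{L^2}\le C_2\|w\|_{H^1}\sum_i[\phi_i].$$
That is, $\|h\|_*\le C_2\sum_i[\phi_i]$. Take $\tilde\phi_i$ from Lemma~\ref{lem:approx} with $\epsilon=1/(2dC_1C_2)$ and common constants $\Lambda,B$. By (\ref{semi}),
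$$\|h\|_*\le\tfrac12\|h\|_*+C_2\sum_i[\tilde\phi_i]\le\tfrac12\|h\|_*+dBC_2\max_{\lambda_j\le\Lambda}[u_j].$$
For $\lambda_j\le\Lambda$ and all $k$, (\ref{entries}) gives $b_{jk}\gtrsim1/(1+\mu_k)$. So $[u_j]\lesssim\|Tu_j\|_{L^2}\le\|T\|_{L^2\to L^2}$ for these $j$, and (\ref{stab}) follows. \qed

\subsection{Likelihood ratios and small ball probabilities}

\subsubsection{Two moment bounds}

Let $\|\cdot\|$ denote the norm of $L^2(\cO\times\cO)$. The norm of a kernel equals the Hilbert--Schmidt norm of its integral operator.

\begin{lemma}\label{lem:mom}
Let $p_0,p,q$ be transition densities on $\cO$ with values in $[1/b,b]$, and let $(X_{iD})$ be a Markov chain with transition density $p_0$. There are $c,C>0$, depending only on $b$, such that
\begin{equation}\label{mom}
\E\sqrt{\frac{L(p)}{L(p_0)}}\le Ce^{-cN\|p-p_0\|^2},\qquad\E\,\frac{L(p)}{L(q)}\le Ce^{CN\|p-q\|\,\|p_0-q\|}.
\end{equation}
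\end{lemma}

\begin{proof}
Given $X_0=x$, each expectation equals $(S^N1)(x)$, where $S$ is the integral operator with kernel $\sqrt{pp_0}$ or $pp_0/q$, respectively. Both kernels take values in $[1/B,B]$ for $B=b^3$, and so does the function $m=S1$. Write $m=1+r$, and let $r_\pm$ be the positive and negative parts of $r$. Then
$$Sm=m+Sr\le m+B\int r_+-B^{-1}\int r_-\le e^\gamma m,\qquad\gamma=B^2\int r_+-B^{-2}\int r_- .$$
As $S$ preserves order, $S^N1\le BS^Nm\le B^2e^{N\gamma}$. In the first case $r=-\frac12\int(\sqrt p-\sqrt{p_0})^2dy$, so $r_+=0$ and $\int r_-\ge\|p-p_0\|^2/(8b)$. In the second case $r=\int q^{-1}(p-q)(p_0-q)\,dy$, so $\int r_+\le b\|p-q\|\,\|p_0-q\|$.
\end{proof}

\subsubsection{Coordinates and boxes}

For $z\in\ell^2$, with norm $|z|$, put
$$\theta^z=\zeta\sum_{k\ge0}a_k^{-s}z_ke_k,\qquad f^z=f_{\theta^z},\qquad p^z=p_{D,f^z}.$$
Let $J=K+1$ and $\alpha=(s+1)/d$, so that $J\simeq n$ and $J^{-\alpha}\simeq\delta_N$. In these coordinates the prior (\ref{prior}) is the law $N(0,n^{-1}I)$ on $\R^J\subset\ell^2$, which we again call $\Pi$. The function $\theta_0$ lies in $H^s$ and vanishes outside $\cO_{00}$, so $\theta_0=\zeta\theta_0=\chi\theta_0$. By (\ref{scale}), $\theta_0=\theta^{z^*}$ for a sequence $z^*$ with $|z^*|\le R_0$, where $R_0$ depends on $f_0$ only through a bound for $\|\theta_0\|_{H^s}$.

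By (\ref{scale}), $s>2+d/2$ and Weyl's law,
\begin{equation}\label{coord}
\|\theta^z\|_{C^2}\lesssim\|\theta^z\|_{H^s}\lesssim|z|,\qquad\|\theta^z-\theta^{z'}\|_*^2\lesssim\sum_k(k+1)^{-2\alpha}(z_k-z_k')^2 .
\end{equation}
Here we used that multiplication by a $C^1$ function is bounded on $H^1$, hence also for $\|\cdot\|_*$.

Suppose $|z|,|z'|\le R$. Then $f^z,f^{z'}$ lie in $\cF_U$ for some $U=U(R)$, and they agree outside $\cO_0$. Moreover $f^z-f^{z'}=\omega\,(\theta^z-\theta^{z'})$, where $\omega=\frac14\int_0^1e^{r\theta^z+(1-r)\theta^{z'}}dr$ and $1/\omega$ are bounded in $C^1$. Theorem~\ref{thm:stab} therefore gives, with constants depending on $R$ and $t$,
\begin{equation}\label{equiv}
\|P_{t,f^z}-P_{t,f^{z'}}\|_{HS}\simeq\|\theta^z-\theta^{z'}\|_*,\qquad\|f^z-f^{z'}\|_{L^2}\simeq\|\theta^z-\theta^{z'}\|_{L^2}.
\end{equation}
In particular $\|p^z-p^{z'}\|\simeq\|\theta^z-\theta^{z'}\|_*$. By Proposition~\ref{prop:heat}, Lemma~\ref{lem:mom} applies to these densities with $b=b(R)$. They are also uniformly Lipschitz on $\cO\times\cO$, so $p^z(x,y)$ is jointly continuous in $(z,x,y)$ and the posterior is well defined.

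Now tile $\R^J$ by translates of the half-open box with side lengths
$$\sigma_k=J^{-1/2}\big((k+1)/J\big)^\alpha,\qquad k=0,\dots,K.$$

\begin{lemma}\label{lem:box}
Two points $z,z'$ of the same box satisfy $|z-z'|\le1$ and $\|\theta^z-\theta^{z'}\|_*\lesssim\delta_N$. For each $R$ there is $C_R$ such that every box $Q$ meeting $\{|z|\le R\}$ has $\Pi(Q)\ge e^{-C_Rn}$. In particular there are at most $e^{C_Rn}$ such boxes.
\end{lemma}

\begin{proof}
We have $\sum_k\sigma_k^2\le1$ and $\sum_k(k+1)^{-2\alpha}\sigma_k^2=J^{-2\alpha}$, so the first claim follows from (\ref{coord}). The volume of $Q$ is $J^{-J/2}(J!/J^J)^\alpha\ge J^{-J/2}e^{-\alpha J}$. The density of $\Pi$ on $Q$ is at least $(n/2\pi)^{J/2}e^{-n(R+1)^2/2}$. Multiply these bounds and use $J\simeq n$. The last claim holds because the boxes are disjoint.
\end{proof}

\subsection{Bayesian contraction: proof of Theorem \ref{thm:main}}

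Write $p_0=p_{D,f_0}$ and $\ell_z=L(p^z)/L(p_0)$, and let $\E$ be expectation under $\mathbb P_{f_0}$. The posterior law of $z$ is $Z^{-1}\ell_z\,d\Pi(z)$, where $Z=\int\ell_z\,d\Pi$. We choose three constants $\beta$, $R$, $M_0$, in this order.

\textbf{i) The denominator.} Let $Q_0$ be the box containing $(z^*_0,\dots,z^*_K)$. By (\ref{coord}), truncating $z^*$ in this way changes $\theta^{z^*}$ by $O(R_0J^{-\alpha})$ in the norm $\|\cdot\|_*$. By Lemma~\ref{lem:box} and (\ref{equiv}), every $z\in Q_0$ thus has $|z|\le R_0+1$ and $\|p^z-p_0\|\lesssim\delta_N$. The second bound in (\ref{mom}), with $p=p_0$ and $q=p^z$, gives $\E\ell_z^{-1}\le Ce^{Cn}$ on $Q_0$. By Cauchy--Schwarz and Lemma~\ref{lem:box}, there is $\beta>0$ such that
\begin{equation}\label{den}
\E Z^{-1}\le\Pi(Q_0)^{-2}\int_{Q_0}\E\ell_z^{-1}\,d\Pi\le e^{\beta n}.
\end{equation}

\textbf{ii) Large parameters.} Let $I_1=\int_{|z|>R}(1+|z|)\ell_z\,d\Pi$. We have $\E\ell_z=1$ and $1+|z|\le2e^{n|z|^2/8}$. So for $R\ge R_0$ large enough,
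\begin{equation}\label{tail}
\E I_1\le2e^{-nR^2/8}\int e^{n|z|^2/4}\,d\Pi=2^{1+J/2}e^{-nR^2/8}\le e^{-(\beta+3)n}.
\end{equation}

\textbf{iii) Bounded parameters far from the truth.} Let
$$F=\{z\in\R^J:|z|\le R,\ \|\theta^z-\theta_0\|_*>M_0\delta_N\},\qquad I_2=\int_F(1+|z|)\ell_z\,d\Pi .$$
In this step constants may depend on $R$, but not on $M_0$. For a box $Q$ that meets $F$, pick $z'\in Q\cap F$ and put $\epsilon=\|p^{z'}-p_0\|$. By (\ref{equiv}) and Lemma~\ref{lem:box}, we have $\epsilon\gtrsim M_0\delta_N$, while $\|p^z-p^{z'}\|\lesssim\delta_N$ for $z\in Q\cap F$. Write $\ell_z=\ell_{z'}\cdot L(p^z)/L(p^{z'})$. For large $M_0$, H\"older's inequality and (\ref{mom}) give
\begin{align*}
\E\Big(\int_{Q\cap F}\ell_z\,d\Pi\Big)^{1/3}&\le\big(\E\sqrt{\ell_{z'}}\big)^{2/3}\Big(\int_{Q\cap F}\E\frac{L(p^z)}{L(p^{z'})}\,d\Pi(z)\Big)^{1/3}\\
&\le Ce^{-cN\epsilon^2+CN\delta_N\epsilon}\le Ce^{-c'M_0^2n}.
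\end{align*}
The cube root is subadditive, and at most $e^{C_Rn}$ boxes meet $F$. Increasing $M_0$, we obtain
\begin{equation}\label{far}
\E I_2^{1/3}\le C(1+R)^{1/3}e^{(C_R-c'M_0^2)n}\le e^{-(\beta+3)n}.
\end{equation}

\textbf{iv) Conclusion.} Apply Markov's inequality to (\ref{den}), (\ref{tail}) and (\ref{far}). With probability at least $1-3e^{-n}$ we have $Z^{-1}\le e^{(\beta+1)n}$ and $I_1,I_2\le e^{-(\beta+2)n}$. On this event the set $\Gamma=\{z:|z|\le R,\ \|\theta^z-\theta_0\|_*\le M_0\delta_N\}$ satisfies
\begin{equation}\label{post}
\int_{\R^J\setminus\Gamma}(1+|z|)\,d\Pi(z|X^{(N)})=\frac{I_1+I_2}{Z}\le2e^{-n}.
\end{equation}
Thus $\Pi(\Gamma|X^{(N)})\ge1-2e^{-n}$. The posterior mean $\bar z$ of $z$ has $\theta^{\bar z}=\bar\theta_N$ by linearity. Since $\|\theta^z-\theta_0\|_*\lesssim1+|z|$ and $e^{-n}\lesssim\delta_N$, Jensen's inequality and (\ref{post}) show that
$$|z|\le R+2\qquad\text{and}\qquad\|\theta^z-\theta_0\|_*\lesssim\delta_N$$
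hold for $z=\bar z$, as they do for all $z\in\Gamma$. For any such $z$, (\ref{equiv}) gives $\|P_{t,f^z}-P_{t,f_0}\|_{HS}\le M_t\delta_N$ for every $t>0$. By (\ref{equiv}), (\ref{interp}) and (\ref{coord}) we also have
$$\|f^z-f_0\|_{L^2}\lesssim\|\theta^z-\theta_0\|_*^{s/(s+1)}\|\theta^z-\theta_0\|_{H^s}^{1/(s+1)}\lesssim\delta_N^{s/(s+1)}=N^{-s/(2s+2+d)}.$$
Hence $f^z\in\mathcal G_N$. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:nickl}. \qed

\end{document}
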